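\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\VCat}{\mathcal V\text{--}\mathrm{Cat}}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\tr}{\triangleright}

\title{Commuting squares and enrichment\\ over iterated monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forcey showed in \cite{F} that the categories enriched over a $k$--fold monoidal category $\V$ form a $(k-1)$--fold monoidal 2--category. This paper gives a short, self-contained proof using one kind of diagram, a commuting square between two morphisms of the form $X\ot_1Y\to Z$. The axioms that govern enriched composition are such squares. So are the three hexagons that relate $\ot_1$ to the other products of $\V$. Finally, squares can be multiplied using any of those other products. These observations reduce the theorem to two one-line calculations, with no appeal to change of base, pseudomonoids or a coherence theorem.
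\end{abstract}

\section{Introduction}

Iterated loop spaces have categorical models in the $k$--fold monoidal categories of Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}. These carry $k$ products, linked by interchange maps that need not be invertible. Enrichment uses up one of the products, much as delooping uses up one loop coordinate. An early sign of this was the remark of Joyal and Street \cite{JS} that categories enriched over a braided base have a tensor product but do not inherit the braiding. Forcey \cite{F} proved the general statement by expanding and chasing a separate diagram for each required property. For two products with possibly different units, see Booker and Street \cite{BS}, and for the one-object case see Aguiar and Mahajan \cite{AM}.

The most economical argument I know of in the literature goes through change of base, and has four steps. A lax monoidal functor induces a 2--functor between 2--categories of enriched categories \cite{EK}. This assignment is itself 2--functorial. The external product of enriched categories makes it lax monoidal. It therefore transports further products on $\V$ to products on $\VCat$. Basile, Lejay and Morand \cite[\S4]{BLM} carry this out for two products, in a more general setting, and there is an $\infty$--categorical counterpart \cite{GH,Law}. Each of the four steps has its own verifications. For $k\ge3$ one must also track the symmetry of the external product, because an interchange permutes its variables.

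The present proof needs none of these steps. Call a morphism $X\ot_1Y\to Z$ a \emph{pairing}. Associativity, the unit laws, functoriality, naturality and vertical composition can all be stated as commuting squares between pairings. A product of two squares is a square, and this one fact replaces the separate checks of all these conditions but associativity. What remains is associativity, together with the $\V$--functoriality of the associators and interchanges. For these we observe that the three hexagon axioms of $\V$ are themselves squares, and one calculation covers all three.

The structure placed on $\VCat$ is Forcey's, as is the observation of which axiom of $\V$ accounts for which property of $\VCat$. The product of pairings is also known. It is the usual lifting of a monoidal structure to a comma category (see Lack \cite{Lack} for the general principle), and it is the binary part of the monoidal multicategory used by Aguiar, Haim and L\'opez Franco \cite{AHL}. The contribution here is to write both sets of axioms as squares, so that the whole theorem follows from this product.

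Section 2 recalls enrichment in the language of squares. Section 3 recalls $k$--fold monoidal categories and does the two calculations. Section 4 proves the theorem, including the action of the products on 2--cells and the strictness of the unit. Section 5 discusses iteration. The only outside fact used is that $\VCat$ is a 2--category, which the statement presupposes.

\section{Review of enrichment in terms of squares}

As in \cite{F}, a \emph{monoidal category} $(\V,\ot,\alpha,I)$ has a natural isomorphism
\[
\alpha_{XYZ}\colon (X\ot Y)\ot Z\to X\ot(Y\ot Z)
\]
satisfying the pentagon axiom, and a strict unit $I$. Strictness means that $I\ot-$ and $-\ot I$ are the identity functor, and that $\alpha$ is an identity when one of its arguments is $I$. (The last clause is not spelled out in \cite{F}. Apart from passing it on to $\VCat$, the proof uses only $\alpha_{III}=1$. This is forced by the pentagon, which gives $\alpha_{III}^2=\alpha_{III}^3$.)

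\begin{definition}
A \emph{pairing} $m\colon X,Y\to Z$ consists of objects $X,Y,Z$ and a morphism $m\colon X\ot Y\to Z$. A \emph{square} $(f,g,h)\colon m\to n$ between pairings is a triple of morphisms with $h\circ m=n\circ(f\ot g)$:
\[
\xymatrix{
X\ot Y\ar[r]^-{m}\ar[d]_{f\ot g}&Z\ar[d]^{h}\\
X'\ot Y'\ar[r]_-{n}&Z'.}
\]
\end{definition}

Squares compose componentwise. The identity of $X$ gives two pairings $\lambda_X\colon I,X\to X$ and $\rho_X\colon X,I\to X$. An object $W$ and a pairing $m\colon X,Y\to Z$ give a pairing
\[
W\tr m=(1_W\ot m)\circ\alpha_{WXY}\colon\quad W\ot X,\ Y\ \to\ W\ot Z.
\]
The next three definitions are the usual ones \cite[\S1.2]{Kelly}, with each equation that involves $M$ read as a square.

\begin{definition}
A (small) \emph{$\V$--category} $\A$ has a set of objects $|\A|$, hom--objects $\A(a,b)$ in $\V$, identities $j_a\colon I\to\A(a,a)$ and pairings $M_{abc}\colon\A(b,c),\A(a,b)\to\A(a,c)$. The associativity and unit axioms say that the following are squares:
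\begin{gather}
(M_{bcd},1,M_{acd})\colon\ \A(c,d)\tr M_{abc}\to M_{abd},\label{assoc}\\
(j_b,1,1)\colon\ \lambda_{\A(a,b)}\to M_{abb},\qquad
(1,j_a,1)\colon\ \rho_{\A(a,b)}\to M_{aab}.\label{unit}
\end{gather}
\end{definition}

\begin{definition}
A \emph{$\V$--functor} $T\colon\A\to\B$ is a function on objects together with morphisms $T_{ab}\colon\A(a,b)\to\B(Ta,Tb)$, such that $T_{aa}\circ j_a=j_{Ta}$ and the following is a square:
\begin{equation}
(T_{bc},T_{ab},T_{ac})\colon\ M_{abc}\to M_{Ta,Tb,Tc}.\label{fun}
\end{equation}
\end{definition}

\begin{definition}
A \emph{$\V$--natural transformation} $\tau\colon T\Rightarrow S$ is a family $\tau_a\colon I\to\B(Ta,Sa)$ such that, for all $a,b$, some morphism $t$ makes both of the following squares:
\begin{equation}
(\tau_b,T_{ab},t)\colon\ \lambda_{\A(a,b)}\to M_{Ta,Tb,Sb},\qquad
(S_{ab},\tau_a,t)\colon\ \rho_{\A(a,b)}\to M_{Ta,Sa,Sb}.\label{nat}
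\end{equation}
(Thus $t$ is the common value of $M\circ(\tau_b\ot T_{ab})$ and $M\circ(S_{ab}\ot\tau_a)$.) The \emph{vertical composite} of $\tau$ with $\sigma\colon S\Rightarrow R$ is the unique family $\sigma\cdot\tau$ giving squares
\begin{equation}
(\sigma_a,\tau_a,(\sigma\cdot\tau)_a)\colon\ \lambda_I\to M_{Ta,Sa,Ra}.\label{vert}
\end{equation}
\end{definition}

These form the 2--category $\VCat$ \cite{EK,Kelly}. Its remaining operations are composition, identities and whiskering, and they do not involve $M$:
\begin{equation}
\begin{gathered}
(QT)_{ab}=Q_{Ta,Tb}\circ T_{ab},\qquad (1_\A)_{ab}=1,\qquad (1_T)_a=j_{Ta},\\
(Q\tau)_a=Q_{Ta,Sa}\circ\tau_a,\qquad (\tau P)_d=\tau_{Pd}.
\end{gathered}\label{rest}
\end{equation}
A horizontal composite of 2--cells is a vertical composite of two whiskerings.

\section{Squares in a $k$--fold monoidal category}

Here is the definition of \cite{BFSV}, with the associators added in \cite{F}. The three hexagons are written as equations, and the square brackets in them are for use in Lemma \ref{hex}.

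\begin{definition}\label{kfold}
A \emph{$k$--fold monoidal category} is a category $\V$ with monoidal structures $(\ot_i,\alpha^i,I)$ for $1\le i\le k$, all having the same strict unit, and natural transformations
\[
\eta^{ip}_{ABCD}\colon (A\ot_pB)\ot_i(C\ot_pD)\to(A\ot_iC)\ot_p(B\ot_iD)\qquad(i<p).
\]
They satisfy the following, for $i<p$ in (a)--(d) and $i<p<q$ in (e):
\begin{gather*}
\eta^{ip}_{ABII}=\eta^{ip}_{IIAB}=1,\tag{a}\\
\eta^{ip}_{AIBI}=\eta^{ip}_{IAIB}=1,\tag{b}\\
\eta^{ip}\circ\big[(1\ot_i\eta^{ip})\circ\alpha^i\big]
 =\big[(\alpha^i\ot_p\alpha^i)\circ\eta^{ip}\big]\circ(\eta^{ip}\ot_i1),\tag{c}\\
\alpha^p\circ\big[(\eta^{ip}\ot_p1)\circ\eta^{ip}\big]
 =\big[(1\ot_p\eta^{ip})\circ\eta^{ip}\big]\circ(\alpha^p\ot_i\alpha^p),\tag{d}\\
\eta^{pq}\circ\big[(\eta^{iq}\ot_p\eta^{iq})\circ\eta^{ip}\big]
 =\big[(\eta^{ip}\ot_q\eta^{ip})\circ\eta^{iq}\big]\circ(\eta^{pq}\ot_i\eta^{pq}).\tag{e}
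\end{gather*}
The omitted subscripts are determined by the domains of (c), (d) and (e), which are respectively
\begin{gather*}
((A\ot_pA')\ot_i(B\ot_pB'))\ot_i(C\ot_pC'),\\
((A\ot_pB)\ot_pC)\ot_i((A'\ot_pB')\ot_pC'),\\
((A\ot_qA')\ot_p(B\ot_qB'))\ot_i((C\ot_qC')\ot_p(D\ot_qD')).
\end{gather*}
A \emph{$k$--fold monoidal 2--category} is defined by the same equations, with 2--functors and 2--natural transformations in place of functors and natural transformations.
\end{definition}

From now on $\V$ is $k$--fold monoidal, and Section 2 is applied to $\ot=\ot_1$ and $\alpha=\alpha^1$. The indices $p,q$ lie in $\{2,\dots,k\}$. Define the \emph{product of pairings} $m\colon X,Y\to Z$ and $m'\colon X',Y'\to Z'$ by
\[
m*_pm'=(m\ot_pm')\circ\eta^{1p}_{XX'YY'}\colon\quad X\ot_pX',\ Y\ot_pY'\ \to\ Z\ot_pZ'.
\]
Axioms (a) and (b), with $i=1$, give at once
\begin{equation}
\lambda_X*_p\lambda_{X'}=\lambda_{X\ot_pX'},\qquad
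\rho_X*_p\rho_{X'}=\rho_{X\ot_pX'},\qquad
\lambda_I*_pm=m=m*_p\lambda_I.\label{triv}
\end{equation}

\begin{lemma}\label{prod}
If $(f,g,h)\colon m\to n$ and $(f',g',h')\colon m'\to n'$ are squares, then so is their product
\[
(f\ot_pf',\ g\ot_pg',\ h\ot_ph')\colon\ m*_pm'\to n*_pn'.
\]
\end{lemma}

\begin{proof}
By the two given squares and the naturality of $\eta=\eta^{1p}$,
\[
(h\ot_ph')(m\ot_pm')\eta
=(n\ot_pn')\big((f\ot g)\ot_p(f'\ot g')\big)\eta
=(n\ot_pn')\eta\big((f\ot_pf')\ot(g\ot_pg')\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{hex}
For all objects $W,W'$ and all pairings, the following are squares, where $p<q$ in the last:
\begin{align*}
(\eta^{1p},1,\eta^{1p})&\colon\ (W\ot_pW')\tr(m*_pm')\to(W\tr m)*_p(W'\tr m'),\tag{C}\\
(\alpha^p,\alpha^p,\alpha^p)&\colon\ (m_1*_pm_2)*_pm_3\to m_1*_p(m_2*_pm_3),\tag{D}\\
(\eta^{pq},\eta^{pq},\eta^{pq})&\colon\ (m_1*_qm_2)*_p(m_3*_qm_4)\to(m_1*_pm_3)*_q(m_2*_pm_4).\tag{E}
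\end{align*}
\end{lemma}

\begin{proof}
Write any one of the three claims as $(f,g,h)\colon s\to t$. The axiom with the same letter, for $i=1$, reads $h\circ[s_0]=[t_0]\circ(f\ot g)$. Expanding $*$ and $\tr$ gives $s=us_0$ and $t=vt_0$, where $u$ and $v$ are as follows:
\[
\begin{array}{c|c|c}
&u&v\\ \hline
\text{(C)}&(1_W\ot_p1_{W'})\ot(m\ot_pm')&(1_W\ot m)\ot_p(1_{W'}\ot m')\\
\text{(D)}&(m_1\ot_pm_2)\ot_pm_3&m_1\ot_p(m_2\ot_pm_3)\\
\text{(E)}&(m_1\ot_qm_2)\ot_p(m_3\ot_qm_4)&(m_1\ot_pm_3)\ot_q(m_2\ot_pm_4)
\end{array}
\]
In each row $hu=vh$ is an instance of the naturality of $h$. Hence
\[
hs=hus_0=vhs_0=vt_0(f\ot g)=t(f\ot g).\qedhere
\]
\end{proof}

\section{The products of enriched categories}

\begin{theorem}[Forcey \cite{F}]\label{main}
If $\V$ is a $k$--fold monoidal category, then $\VCat$ is a $(k-1)$--fold monoidal 2--category.
\end{theorem}

We label the $k-1$ products $\bx_2,\dots,\bx_k$, so that $\bx_p$ is the product called $\ot^{(1)}_{p-1}$ in \cite{F}. The objects of $\A\bx_p\A'$ are the elements of $|\A|\times|\A'|$, and
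\[
(\A\bx_p\A')\big((a,a'),(b,b')\big)=\A(a,b)\ot_p\A'(a',b').
\]
Its identities are $j_a\ot_pj_{a'}$ and its compositions are $M_{abc}*_pM_{a'b'c'}$. For $\V$--functors and $\V$--natural transformations, put $(T\bx_pT')(a,a')=(Ta,T'a')$ and
\[
(T\bx_pT')_{(a,a')(b,b')}=T_{ab}\ot_pT'_{a'b'},\qquad
(\tau\bx_p\tau')_{(a,a')}=\tau_a\ot_p\tau'_{a'}.
\]
The unit $\I$ has one object $0$, with $\I(0,0)=I$, $j_0=1_I$ and $M_{000}=\lambda_I$. To make this unit strict, we choose products of sets so that $\{0\}\times X=X=X\times\{0\}$, the projection to $X$ being the identity. All other products are sets of ordered pairs. In every case $(x,y)$ denotes the element with projections $x$ and $y$, so that $(0,x)=x=(x,0)$.

\begin{example}
For $k=2$ there is one product on $\VCat$. If $\V$ is the category of sets and both of its products are cartesian, then a pairing is a function of two variables and $*_2$ acts coordinatewise. In this case $\A\bx_2\A'$ is the ordinary product of categories.
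\end{example}

\begin{example}
For $k=3$ there are two products and one interchange
\[
(\A_1\bx_3\A_2)\bx_2(\A_3\bx_3\A_4)\to(\A_1\bx_2\A_3)\bx_3(\A_2\bx_2\A_4).
\]
It swaps the middle entries of an object and is $\eta^{23}$ on hom--objects. The statement that it preserves composition is exactly the square (E).
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The products are 2--functors.}
Take any of the squares \eqref{unit}--\eqref{vert} for each of two factors, and multiply them by Lemma \ref{prod}. By \eqref{triv}, the result is the same square for the product. For \eqref{assoc}, multiply in the same way and then precompose with (C):
\[
(W\ot_pW')\tr(M*_pM')
\xrightarrow{(\eta^{1p},\,1,\,\eta^{1p})}
(W\tr M)*_p(W'\tr M')
\xrightarrow{(M\ot_pM',\,1,\,M\ot_pM')}
M*_pM'.
\]
Here $W=\A(c,d)$ and $W'=\A'(c',d')$, and $M,M'$ are the compositions of $\A,\A'$. The composite is $(M*_pM',1,M*_pM')$, which is \eqref{assoc} for $\A\bx_p\A'$.

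The equation $T_{aa}\circ j_a=j_{Ta}$ and the formulas \eqref{rest} involve only composition and identities in $\V$, so the functor $\ot_p$ preserves them. Thus $\bx_p$ is well defined on objects, 1--cells and 2--cells, and it preserves all the operations of the 2--category.

\medskip
\emph{The associators and interchanges lift.}
Let $\theta\colon F\Rightarrow G$ be $\alpha^p$ or $\eta^{pq}$, where $F,G\colon\V^n\to\V$ are its source and target and $n$ is $3$ or $4$. Let $\bar F,\bar G$ be the 2--functors given by the same expressions with $\bx$ in place of $\ot$. Define
\[
\bar\theta\colon\bar F(\A_1,\dots,\A_n)\to\bar G(\A_1,\dots,\A_n)
\]
to send each object to the object with the same entry in every $\A_r$, and to be $\theta$ on hom--objects. Condition \eqref{fun} for $\bar\theta$ is the square (D) or (E), applied to the compositions of the $\A_r$. Next consider the naturality equation
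\[
\theta\circ F(f_1,\dots,f_n)=G(f_1,\dots,f_n)\circ\theta,
\]
and recall that $\theta_{I\dots I}=1_I$. When the $f_r$ are identities $j_{a_r}$, the equation says that $\bar\theta$ preserves identities, so $\bar\theta$ is a $\V$--functor. When they are components of $\V$--functors $T_r$, it says that $\bar\theta\,\bar F(T_1,\dots,T_n)=\bar G(T_1,\dots,T_n)\,\bar\theta$. When they are components of 2--cells $\tau_r$, it says that $\bar\theta\,\bar F(\tau_1,\dots,\tau_n)=\bar G(\tau_1,\dots,\tau_n)\,\bar\theta$. So $\bar\theta$ is 2--natural. Moreover $\bar\alpha^p$ is invertible, being bijective on objects and invertible on hom--objects.

\medskip
\emph{The axioms are inherited.}
We have $\I\bx_p\A=\A=\A\bx_p\I$. This holds on objects by our choice of products, on hom--objects and identities by the strictness of $I$, and on compositions by \eqref{triv}. The identity 1--cell and 2--cell of $\I$ have component $1_I$, so $\I\bx_p-$ and $-\bx_p\I$ are the identity 2--functor.

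The remaining axioms are the pentagons, the triviality of $\bar\alpha^p$ at $\I$, and (a)--(e). Each equates two $\V$--functors built from the $\bar\alpha^p$ and $\bar\eta^{pq}$. The two agree on objects, since both preserve the entry in each factor. On hom--objects they are the two sides of the same axiom in $\V$, with all indices in $\{2,\dots,k\}$. Hence they are equal.
\end{proof}

\section{Further questions}

The unit $\I$ is strict, so the underlying category of $\VCat$ satisfies Definition \ref{kfold} as it stands, and the theorem can be applied to it again. After $n<k$ rounds of enrichment we obtain a $(k-n)$--fold monoidal category of $\V$--$n$--categories. Forcey \cite{F2} extends this structure to the higher cells, obtaining a $(k-n)$--fold monoidal strict $(n+1)$--category. It would be interesting to know whether those cells can also be described by squares, with a similar shortening of the proof. The same question arises for the oplax bases of \cite{BLM}, where associativity is expressed through a ternary product. Neither question is pursued here.

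\end{document}
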